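\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{prob}{Problem}
\newtheorem{fact}{Fact}
\newcommand{\setN}{\mathbb N}
\newcommand{\setR}{\mathbb R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calT}{\mathcal T}
\newcommand{\vect}[1]{\overline{#1}}
\newcommand{\tick}{\mathit{tick}}
\newcommand{\unt}{\mathit{unit}}
\newcommand{\fin}{\mathit{end}}
\newcommand{\now}{\mathit{now}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\val}{\mathit{val}}
\newcommand{\rk}{\mathit{rank}}
\newcommand{\flt}{\mathit{flat}}
\newcommand{\leJ}{\leq_{\mathcal J}}
\newcommand{\eqJ}{\mathrel{\mathcal J}}
\newcommand{\ndef}{\hfill$\blacksquare$}

\title{The Complexity of Codiagnosability \\ with Unknown Digital Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  A diagnoser that runs on a computer cannot read real-valued dates: it
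  counts the ticks of a digital clock. In 2006, Altisen, Cassez and
  Tripakis raised the problem of deciding whether \emph{some} digital
  clock makes a given timed automaton diagnosable. We show that this
  problem is PSPACE-complete, with no bound on the clock, on the
  diagnoser or on the detection delay. It remains PSPACE-complete for
  codiagnosis by any number of sites. The same holds for the existence of
  a suitable sampling period, and of a positive tolerance on
  time-stamps. When a solution exists, an exponential frequency is
  enough and the diagnosers are finite automata that can be computed.
  For periodic clocks an exponential frequency can be necessary.
\end{abstract}

\section{Introduction}

In \emph{fault diagnosis}, an observer knows a model of a system and sees
some of its events. It must announce every unobservable fault within a
bounded delay $\Delta$, and must never raise a false alarm. The framework
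is due to M.~Sampath \emph{et al.}~\cite{Sampath} for finite automata.
S.~Tripakis~\cite{Tripakis} extended it to timed automata (TA), for which
diagnosability is PSPACE-complete. In
\emph{codiagnosis}~\cite{Debouk,Qiu}, several sites watch the system
without communicating, and each fault must be announced by one of them.
F.~Cassez~\cite{Cassez} proved that codiagnosability is PSPACE-complete
both for finite automata and for TA.

For TA, a positive answer does not provide a device that can be built.
The diagnosers of~\cite{Tripakis,Cassez} read exact real dates and keep
state estimates of unbounded size. Two remedies have been studied.

The first is to ask for a diagnoser which is a deterministic TA.
P.~Bouyer \emph{et al.}~\cite{BCD} showed that this problem is
2EXPTIME-complete when the resources of the diagnoser (clocks,
granularity, maximal constant) are given, and~\cite{Cassez} considers its
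decentralized version. L.~Clemente \emph{et al.}~\cite{CLP} removed the
bound on the constant for the related separability problem. These results
need a bound on the number of clocks, and the clocks are still infinitely
precise.

The second remedy is due to K.~Altisen, F.~Cassez and
S.~Tripakis~\cite{ACT}. A \emph{digital clock} is a TA that emits ticks,
and the diagnoser sees only the untimed sequence of events and ticks. For
a \emph{given} clock they decide diagnosability and build a diagnoser.
They then ask whether a suitable clock \emph{exists}. They show that a
diagnosable system may have none, and they give a sufficient condition.
To our knowledge no decision procedure has been found since, even for one
site and periodic clocks. Trying finer and finer clocks gives only a
semi-algorithm. The difficulty is that each observed event hides an error
of up to one tick, and these errors can add up along a run, as in
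A.~Puri's analysis of perturbed TA~\cite{Puri}. For control, the
existence of a suitable sampling rate is undecidable~\cite{CHR}.

\paragraph{Our Contribution.}
We solve the problem of~\cite{ACT}, in the decentralized setting
of~\cite{Cassez}. We prove that it is PSPACE-complete to decide whether a
TA is codiagnosable
\begin{itemize}
\item with some digital clocks, which may be arbitrary TA;
\item with some periodic clock;
\item with some positive tolerance on the time-stamps.
\end{itemize}
Thus asking for finite-state codiagnosers, with no resource fixed in
advance, costs no more than asking for ideal ones. We give an explicit
family of clocks $U_K$ which is universal: if any clocks work, then $U_K$
works for an exponential $K$. We also show that periodic clocks are
strictly weaker than arbitrary ones.

The proof has two parts. We first show that suitable clocks exist if and
only if a certain cost of paths is bounded on a regular family of graphs.
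We then decide this boundedness problem in polynomial space.

Boundedness problems go back to K.~Hashiguchi~\cite{Hashiguchi}.
P.~Abdulla \emph{et al.}~\cite{AKY} used one for a different question on
TA, namely whether some sampling rate preserves the untimed language. For
periodic clocks our cost is essentially that of a two-way distance
automaton, for which P.~Barcel\'o \emph{et al.}~\cite{BFR} proved a
PSPACE bound. Arbitrary clocks lead to a richer cost, and we give a
direct proof that covers both cases. It follows the stabilization method
of~\cite{Leung,Simon,Kirsten,Colcombet}. The idea of getting polynomial
space by induction on chains of idempotents, using a theorem of
I.~Jecker~\cite{Jecker}, is taken from H.~Gimbert \emph{et
al.}~\cite{GMT}.

\paragraph{Organisation of the Paper.}
Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-prob} states
the problems. Section~\ref{sec-nsc} characterizes the existence of clocks
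by a boundedness condition, and Section~\ref{sec-bound} shows how to
decide such conditions. Section~\ref{sec-algo} contains the complexity
results. Section~\ref{sec-synth} deals with synthesis and with the limits
of periodic clocks.

\section{Preliminaries}\label{sec-prelim}

\subsection{Timed Automata}
We use timed automata~\cite{AD} of the form
$A=(L,l_0,X,\Sigma_\tau,E,\mathit{Inv})$, where $\tau$ is the silent
action. Guards are conjunctions of constraints $x\bowtie c$ with $x\in X$
and ${\bowtie}\in\{<,\leq,=,\geq,>\}$. Invariants are conjunctions of
upper bounds.

A \emph{finite run} is given by a sequence of consecutive transitions
from $l_0$, their non-decreasing \emph{dates}, and an \emph{end date},
such that all guards and invariants hold. The value of a clock is the
current date minus the date of its last reset, which is $0$ initially. A
\emph{divergent run} lasts forever and has finitely many steps in each
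bounded interval. The \emph{phase} of a date is its fractional part.

A \emph{warp of step $1/q$} is a strictly increasing map
$g:\setR\to\setR$ with $g(0)=0$ and $g(t+1/q)=g(t)+1/q$. It need not be
continuous. If $c$ is a multiple of $1/q$, then $t-t'\bowtie c$ iff
$g(t)-g(t')\bowtie c$. So if the constants of a TA are multiples of
$1/q$, applying $g$ to the dates of a run gives a run.

\subsection{Finite Monoids}
Let $M$ be a finite monoid. We write $x\leJ y$ if $x\in MyM$, and
$x\eqJ y$ if $x\leJ y\leJ x$. For idempotents we write $e'\leq e$ if
$ee'=e'e=e'$. The following is standard~\cite{Pin}.

\begin{fact}\label{fact-green}
  If $xy\eqJ x$ then $x\in xyM$. If $xy\eqJ y$ then $y\in Mxy$. If
  $e'\leq e$ are idempotents and $e'\eqJ e$, then $e'=e$.
\end{fact}

Let $\rk(x)$ be the largest $d$ for which there is a chain of idempotents
$e_1>\cdots>e_d$ with $x\leJ e_d$. Ranks are at least $1$, and $x\leJ y$
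implies $\rk(x)\geq\rk(y)$.

\begin{lemma}\label{lem-rank}
  If $e$ is idempotent, $e\leJ x$ and $\rk(e)\leq\rk(x)$, then $e\eqJ x$.
\end{lemma}
\begin{proof}
  Take a chain $e_1>\cdots>e_d$ with $x\leJ e_d$ and $d=\rk(x)$, and
  write $e=se_dt$. Then $e'=e_dtese_d$ is idempotent, $e'\leq e_d$ and
  $e=se't$. As $\rk(e)\leq d$, we must have $e'=e_d$. Hence
  $x\leJ e'\leJ e$. \qed
\end{proof}

\begin{theorem}[I.~Jecker, \cite{Jecker}]\label{thm-jecker}
  A chain of idempotents in the monoid of $w\times w$ Boolean matrices
  has at most $(w^2+w+2)/2$ elements.
\end{theorem}

\section{Codiagnosis Problems with Digital Clocks}\label{sec-prob}

The system is a TA $A$ over $\Sigma\cup\{\tau,f\}$, with integer
constants written in binary. Site $i$ sees the events in
$\Sigma_i\subseteq\Sigma$, and $\calE=(\Sigma_i)_{1\leq i\leq n}$. A
finite run is \emph{non-faulty} if it contains no $f$. It is
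\emph{$\Delta$-faulty} if it contains an $f$ at least $\Delta$ time units
before its end date.

\subsection{Digital Clocks and Codiagnosers}

\begin{definition}[Digital Clock]
  A \emph{digital clock} is a TA over $\{\tick,\tau\}$, with rational
  constants, that has a divergent run. The \emph{periodic clock} $P_k$
  has one location, with invariant $u\leq 1/k$, and one $\tick$ loop
  which has guard $u=1/k$ and resets $u$. \ndef
\end{definition}
The clocks we construct tick a fixed number of times per time unit, and
all their finite runs extend to divergent ones. So our results do not
change if these properties are added to the definition.

Site $i$ has its own digital clock $C_i$, and $\vect C=(C_1,\dots,C_n)$.
Take a finite run $\varrho$ of $A$ and a finite run of $C_i$ with the
same end date. Merge the $\Sigma_i$-events of $\varrho$ with the ticks in
chronological order, and erase the dates. As in any product of TA, an
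event and a tick with the same date may come in either order. We let
$\Obs_i(\varrho)$ be the set of all words obtained in this way.

\begin{definition}[$(\Delta,\calE,\vect C)$-Codiagnoser]
  A \emph{$(\Delta,\calE,\vect C)$-codiagnoser} for $A$ is a tuple of
  maps $D_i:(\Sigma_i\cup\{\tick\})^*\to\{0,1\}$ such that, for every
  finite run $\varrho$ and all
  $o_1\in\Obs_1(\varrho),\dots,o_n\in\Obs_n(\varrho)$:
  \begin{itemize}
  \item if $\varrho$ is non-faulty, then $D_i(o_i)=0$ for all $i$;
  \item if $\varrho$ is $\Delta$-faulty, then $D_i(o_i)=1$ for some $i$.
    \ndef
  \end{itemize}
\end{definition}
If there is one, $A$ is \emph{$(\Delta,\calE,\vect C)$-codiagnosable}. We
write $C$ for $\vect C$ when each site has a copy of $C$. A tuple of runs
$(\varrho_0,\dots,\varrho_n)$ is \emph{confusing} if $\varrho_0$ is
$\Delta$-faulty and, for each $i\geq1$, $\varrho_i$ is non-faulty and
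$\Obs_i(\varrho_0)\cap\Obs_i(\varrho_i)\neq\varnothing$. The
characterization of~\cite{Cassez} carries over.

\begin{lemma}\label{lem-conf}
  $A$ is $(\Delta,\calE,\vect C)$-codiagnosable iff there is no confusing
  tuple.
\end{lemma}
\begin{proof}
  Given a confusing tuple, each $D_i$ must output $0$ on the common
  observation, so the fault of $\varrho_0$ is missed. If there is no such
  tuple, let $D_i(o)=1$ iff $o\notin\Obs_i(\varrho)$ for all non-faulty
  $\varrho$. This is a codiagnoser. \qed
\end{proof}

Two runs are \emph{$i$-matched} if they have the same untimed projection
on $\Sigma_i$. Their \emph{corresponding dates} are the two dates of the
$j$-th $\Sigma_i$-event, for each $j$, and the two end dates.

\begin{lemma}\label{lem-merge}
  Let $\varrho,\varrho'$ be $i$-matched and let $\gamma$ be a divergent
  run of $C_i$. If no tick of $\gamma$ lies strictly between two
  corresponding dates, then
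  $\Obs_i(\varrho)\cap\Obs_i(\varrho')\neq\varnothing$.
\end{lemma}
\begin{proof}
  For corresponding dates $t,t'$, the ticks of date less than
  $\max(t,t')$ have date at most $\min(t,t')$. So in both runs we can put
  exactly these ticks before the event, or before the end. These sets of
  ticks grow along the runs. \qed
\end{proof}

\subsection{Codiagnosability Problems}

\begin{prob}[Existence of Digital Clocks]\label{prob-clock}\mbox{}\\
  \textsc{Inputs:} A TA $A$ and a family $\calE$.\\
  \textsc{Problem:} Are there digital clocks $\vect C$ and
  $\Delta\in\setN$ such that $A$ is
  $(\Delta,\calE,\vect C)$-codiagnosable?
\end{prob}
\begin{prob}[Existence of a Period]\label{prob-period}\mbox{}\\
  \textsc{Inputs:} A TA $A$ and a family $\calE$.\\
  \textsc{Problem:} Are there $k\geq1$ and $\Delta\in\setN$ such that $A$
  is $(\Delta,\calE,P_k)$-codiagnosable?
\end{prob}
For $n=1$, Problem~\ref{prob-clock} is the problem of~\cite{ACT}. In the
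\emph{bounded} versions of these two problems, $\Delta$ is part of the
input and is written in binary.

The last problem asks whether small errors on the dates can be tolerated.
A tuple $(\varrho_0,\dots,\varrho_n)$ is \emph{$\varepsilon$-close} if,
for each $i\geq 1$, $\varrho_0$ and $\varrho_i$ are $i$-matched and their
corresponding dates differ by at most $\varepsilon$.

\begin{prob}[Existence of a Tolerance]\label{prob-robust}\mbox{}\\
  \textsc{Inputs:} A TA $A$ and a family $\calE$.\\
  \textsc{Problem:} Are there $\varepsilon>0$ and $\Delta\in\setN$ such
  that no $\varepsilon$-close tuple has $\varrho_0$ $\Delta$-faulty and
  $\varrho_1,\dots,\varrho_n$ non-faulty?
\end{prob}

\section{Necessary and Sufficient Condition for the Existence of Clocks}
\label{sec-nsc}

Suppose we want to prove that a tuple of runs is not confusing. We start
from a date of phase $0$ and propagate upper bounds on phases. Inside a
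run, comparisons between phases carry a bound without loss. When we pass
from an event to the same event in another run, the bound must be rounded
up to a tick. We succeed if we derive $1<1$. Good clocks exist when there
is always such a derivation with few roundings, in a sense that we now
make precise.

\subsection{Strips and Their Values}
Let $V$ be a finite set of \emph{rows}, including a \emph{source} row and
a \emph{target} row. Each row has a \emph{kind}: flat, forward or
backward. A \emph{tile} is a directed graph on $V\times\{0,1\}$ whose
edges are labelled \emph{free}, \emph{paid} or \emph{switch}. Only switch
edges may join rows of different kinds. A tile may be \emph{marked}.

A \emph{strip} is a sequence of $N\geq1$ tiles. We view it as a graph on
$V\times\{0,\dots,N\}$, where tile $p$ occupies columns $p-1$ and $p$.
The \emph{level} of column $p$, and of the edges of tile $p$, is the
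number of marked tiles among the first $p$.

\begin{definition}[Cost, Value]
  The \emph{cost} of a path in a strip is the least $K\in\setN$ such
  that:
  \begin{description}
  \item[(C1)] the path takes at most $K$ switch edges;
  \item[(C2)] for each level, it takes at most $K$ paid edges of that
    level;
  \item[(C3)] each switch-free subpath ends at most $K$ levels below its
    start if its kind is forward, and at most $K$ levels above if its
    kind is backward.
  \end{description}
  The \emph{value} $\val(G)\in\setN\cup\{\infty\}$ of a strip $G$ is the
  least cost of a path from the source in the first column to the target
  in the last column. \ndef
\end{definition}
Edges are counted with multiplicity. A subpath costs no more than the
path, and the cost of a concatenation is at most the sum of the costs. A
\emph{strip automaton} is a finite automaton whose transitions are
labelled by tiles.

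\subsection{Scenarios}
Fix $\Delta$. We define $n+1$ timed automata.
\begin{itemize}
\item $A_0$ is the product of $A$ with $n$ copies of $P_1$, whose ticks
  are renamed $\unt_1,\dots,\unt_n$. It records the first $f$ in its
  location and then resets a fresh clock $y$. After that it may take a
  last transition $\fin$, with guard $y\geq\Delta$.
\item $A_i$, for $1\leq i\leq n$, is the product of $A$ without its
  $f$-transitions and a copy of $P_1$ whose tick is renamed $\unt_i$. It
  may take a last transition $\fin$ from any location.
\end{itemize}
Each $A_j$ also has a clock $\now$, reset by every transition. We move
the invariants into the guards of the outgoing transitions. This does not
change the runs that finish with $\fin$. Let
$\Gamma_i=\Sigma_i\cup\{\unt_i,\fin\}$.

\begin{definition}[Scenario]
  A \emph{$\Delta$-scenario} consists of one run of each $A_j$, finishing
  with $\fin$, and an order-preserving arrangement of their steps into a
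  sequence of \emph{moves}. A move is either one step of some $A_i$,
  $i\geq1$, with an action outside $\Gamma_i$, or an $a$-step of $A_0$
  together with an $a$-step of every $A_i$ such that $a\in\Gamma_i$. The
  steps of a move may have different dates. \ndef
\end{definition}
An arrangement exists exactly when the runs of $A_0$ and $A_i$ have the
same untimed projection on $\Gamma_i$ for each $i$. So scenarios describe
the confusing tuples for the clock $P_1$.

Fix a scenario $\sigma$. A triple $(p,j,x)$ is a \emph{point} if, after
$p$ moves, the date of the last reset of clock $x$ of $A_j$ is not an
integer. Its \emph{column} is $p$, its \emph{owner} is $j$, and
$\varphi(p,j,x)\in(0,1)$ is the phase of that date. Each column has two
more points $\bot$ and $\top$, with owners $\bot$ and $\top$, and with
$\varphi(\bot)=0$ and $\varphi(\top)=1$. Two points are \emph{neighbours}
if they have the same owner and their columns differ by at most $1$.

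If move $p$ contains a step of $A_0$ with an action in
$\Sigma_i\cup\{\fin\}$, it defines a \emph{link} of site $i$. The
\emph{slot} $m$ of the link is the number of earlier $\unt_i$ moves. For
$j\in\{0,i\}$, the step of $A_j$ has a date $t\in[m,m+1]$. The \emph{end}
of the link \emph{on side $j$} is the point $a$ of column $p$ with
$t=m+\varphi(a)$, chosen among $\bot$, $\top$ and $(p,j,\now)$.

We now define the strip $G(\sigma)$. It has one tile per move, and the
tiles of the $\unt_1$ moves are marked. A \emph{mode} is $\flt$,
$(i,\rightarrow)$ or $(i,\leftarrow)$, for $1\leq i\leq n$. These modes
have kind flat, forward and backward respectively. A row consists of a
clock of some $A_j$ (or $\bot$ or $\top$), a \emph{sign}
${\prec}\in\{\leq,<\}$ and a mode $\mu$, which gives its kind. We write
vertices as $(a,\prec,\mu)$ with $a$ a point; the other vertices are
isolated. Tile $p$ has the following edges, within columns $p-1$ and $p$.
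\begin{itemize}
\item \emph{Order edges}, which are free. For neighbours $a,b$, there is
  an edge $(a,\prec,\mu)\to(b,\prec,\mu)$ if $\varphi(b)=\varphi(a)$, and
  an edge $(a,\prec,\mu)\to(b,<,\mu)$ if $\varphi(b)<\varphi(a)$.
\item \emph{Link edges} $(a,\prec,\mu)\to(b,\leq,\mu)$. Here $a,b$ are
  the two ends, in either order, of a link of site $i$ defined by move
  $p$, and $\mu\in\{\flt,(i,\rightarrow),(i,\leftarrow)\}$. The edge is
  free if $\prec$ is $<$. Otherwise it is called \emph{weak}; it is then
  a switch edge if $\mu=\flt$, and a paid edge if not.
\item \emph{Mode changes} $(a,\prec,\mu)\to(a,\prec,\mu')$, which are
  switch edges.
\end{itemize}
The source row is $(\bot,\leq,\flt)$ and the target row is
$(\top,\leq,\flt)$. We let $G^\flat(\sigma)$ be the restriction of
$G(\sigma)$ to the mode $\flt$. If a link has slot $m$ and level $l$, its
date in $A_0$ is in $[m,m+1]\cap[l,l+1]$. Hence
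\begin{equation}\label{eq-slot}
  |m-l|\leq 1 .
\end{equation}

\begin{lemma}\label{lem-reg}
  \begin{enumerate}
  \item The strips $G(\sigma)$ of the $\Delta$-scenarios form the
    language of a strip automaton. It has polynomially many rows, its
    states have polynomial size, and its transitions can be recognized in
    polynomial space. The same holds for $G^\flat$.
  \item Let $\psi$ map $\bot$ to $0$, $\top$ to $1$, and the other points
    of $\sigma$ into $(0,1)$. Assume that any two neighbours compare in
    the same way ($<$, $=$ or $>$) under $\psi$ and $\varphi$. Replace
    each non-integer date $t$ of a step of $A_j$ in move $p$ by
    $\lfloor t\rfloor+\psi(p,j,\now)$. The result is a $\Delta$-scenario
    with the same links, whose phases are given by $\psi$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  This is the region construction of~\cite{AD}, applied to reset dates.
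  Let $c$ be the largest constant and $d(x)$ the date of the last reset
  of $x$. For each $A_j$, a state stores the location, the numbers
  $\min(c+1,\lfloor d(\now)\rfloor-\lfloor d(x)\rfloor)$, and the order
  between $0$ and the phases of the $d(x)$. A transition chooses the
  transitions of a move. For each $A_j$ that takes part, it also chooses
  the increase ($0$ or $1$) of $\lfloor d(\now)\rfloor$ and the position
  of the new phase in the stored order.

  These data determine whether the delay is non-negative, whether the
  guards hold, and the next state. They also determine the tile: the end
  of a link is $\bot$ or $\top$ when the relevant copy of $P_1$ has $u=0$
  or $u=1$. By density, each position for the new phase can be realized
  from any dates that agree with the state. This proves~1.

  For~2, the point $(p,j,x)$ has the same $\varphi$ as its neighbour
  $(p,j,\now)$ if move $p$ resets $x$, and as $(p-1,j,x)$ otherwise. By
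  induction on $p$, the new phases are given by $\psi$. So the new dates
  follow the same transitions of the strip automaton. \qed
\end{proof}

\subsection{From Clocks to Bounded Values}
Let $\gamma_i$ be a divergent run of $C_i$ and $T_i$ its set of tick
dates. A \emph{walk} is a path of $G^\flat(\sigma)$ from the source in
the first column. It is \emph{labelled} if each link edge on it, of site
$i$ and slot $m$, is given a number $\theta\in(0,1)$ with
$m+\theta\in T_i$, in such a way that labels never decrease, and increase
strictly at weak edges.

\begin{lemma}\label{lem-dual}
  Let $\sigma$ be a $\Delta$-scenario. If no labelled walk reaches a
  point $\top$, then $A$ is not $(\Delta,\calE,\vect C)$-codiagnosable.
\end{lemma}
\begin{proof}
  Let $\Theta$ consist of $0$, $1$ and the phases of the ticks that fall
  in $[m,m+1]$ for some slot $m$ of $\sigma$. This set is finite. Let
  $\varepsilon>0$ be smaller than the distance between any two of its
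  elements.

  For a point $a\notin\{\bot,\top\}$, let $\theta(a)$ be the least last
  label of a labelled walk that ends at $a$, and $\theta(a)=1$ if there
  is no such walk. Call $a$ \emph{open} if $\theta(a)=1$ or if this least
  label is attained by a walk that ends with sign $<$. Put
  $\psi(\bot)=0$, $\psi(\top)=1$ and
  \[
  \psi(a)=\begin{cases}
    \theta(a)-\varepsilon\,(1-\varphi(a)) & \text{if $a$ is open,}\\
    \theta(a) & \text{otherwise.}
  \end{cases}
  \]
  Then $0<\psi(a)<1$ and $\theta(a)-\varepsilon<\psi(a)\leq\theta(a)$.

  Let $a,b\notin\{\bot,\top\}$ be neighbours. If $\varphi(a)=\varphi(b)$,
  order edges join them in both directions and keep the sign, so
  $\psi(a)=\psi(b)$. If $\varphi(b)<\varphi(a)$, the order edge from $a$
  to $b$ shows that either $\theta(b)<\theta(a)$, or
  $\theta(b)=\theta(a)$ and $b$ is open. In both cases $\psi(b)<\psi(a)$.
  Lemma~\ref{lem-reg} thus gives a $\Delta$-scenario with phases $\psi$.

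  Consider a link of site $i$, with slot $m$ and ends $a,b$. Suppose that
  $\psi(a)<\eta<\psi(b)$ and $m+\eta\in T_i$. As $\eta\in\Theta$, either
  $a=\bot$, or $\theta(a)<\eta$, or $\theta(a)=\eta<1$ and $a$ is open.
  In each case some labelled walk to $a$ can be extended to $b$ with the
  label $\eta$. (For $a=\bot$, follow the source row.) Hence $b\neq\top$.
  Also $b\neq\bot$, and so $\psi(b)\leq\theta(b)\leq\eta$, a
  contradiction.

  So in the new scenario, no tick of $\gamma_i$ lies strictly between the
  two dates of a link of site $i$. By Lemma~\ref{lem-merge}, the
  underlying runs of $A$ form a confusing tuple. \qed
\end{proof}

The next lemma says that every digital clock has a run of a simple shape.

\begin{lemma}\label{lem-tame}
  For any digital clocks $\vect C$ there are divergent runs $\gamma_i$,
  an integer $N$, and at most $N$ pairwise disjoint \emph{zones}, each a
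  singleton or an open interval in $(0,1)$, such that:
  \begin{enumerate}
  \item each interval $[m,m+1]$, $m\in\setN$, contains at most $N$ tick
    dates, and each non-zero phase of a tick is in a zone;
  \item for each interval zone $Z$, the ticks with phase in $Z$ belong to
    a single site;
  \item each interval zone $Z$ is \emph{forward} or \emph{backward}.
    Forward means that $m'\geq m-N$ for all tick dates $m+\theta$ and
    $m'+\theta'$ with $\theta\leq\theta'$ in $Z$. Backward means that
    $m'\leq m+N$ for all such dates.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let the constants of the clocks be multiples of $1/q$ bounded by an
  integer $c$. Fix $i$ and a divergent run of $C_i$. Consider its state
  at each integer date, after all the steps of that date. Two of these
  states, $(\ell,v)$ at date $m_0$ and $(\ell,v')$ at date $m_0+P$ with
  $P\geq1$, lie in the same region of granularity $1/q$. So $v$ and $v'$
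  have the same set $Y$ of clocks of value at most $c$, and there is a
  continuous warp $h$ of step $1/q$ with $h(-v(x))=-v'(x)$ for $x\in Y$.

  Take the part of the run between these states and shift it to start at
  date $0$. Its image under $h^j$ starts with $x\in Y$ last reset at
  $h^j(-v(x))$. It ends at date $P$ with $x$ last reset at
  $P+h^{j+1}(-v(x))$. The clocks outside $Y$ exceed $c$ at both ends. So
  the images for $j=0,1,2,\dots$ can be played one after the other. We
  get a divergent run whose tick dates are, with finitely many
  exceptions,
  \[
  m_0+jP+h^j(t)\qquad(j\in\setN,\ t\in F),
  \]
  for a finite set $F\subseteq(0,P]$. The number of ticks per time unit
  is bounded.

  The map $h$ is an increasing homeomorphism of $[0,1]$. For each
  $t\in F$ whose phase is not fixed by $h$, take as a zone the maximal
  open interval $Z$ around this phase on which $h$ has no fixed point.
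  Then $h(Z)=Z$, and only finitely many tick phases are outside these
  intervals.

  Suppose $h(\theta)>\theta$ on $Z$, and fix $\theta_0\in Z$. For
  $\theta\in Z$, let $\lambda(\theta)$ be the integer $l$ with
  $h^l(\theta_0)\leq\theta<h^{l+1}(\theta_0)$. The map $\lambda$ is
  non-decreasing and $\lambda(h(\theta))=\lambda(\theta)+1$. Hence
  $m-P\lambda(\theta)$ takes finitely many values on the tick dates
  $m+\theta$ with $\theta\in Z$, and $Z$ is forward for large $N$. If
  $h(\theta)<\theta$ on $Z$, define $\lambda$ from $h^{-1}$. Then
  $m+P\lambda(\theta)$ takes finitely many values, and $Z$ is backward.

  It remains to separate the sites. Cut each cell $(s/q,(s+1)/q)$ into
  $n$ equal open intervals. Let $g_i$ be the warp that fixes the
  multiples of $1/q$ and maps each cell affinely onto its $i$-th
  interval. Apply $g_i$ to the run of $C_i$ and to its zones, each of
  which lies in one cell. An interval zone of one site now meets no
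  interval zone and no tick phase of another site. The finitely many
  remaining non-zero tick phases are the singleton zones. \qed
\end{proof}

\begin{proposition}\label{prop-nec}
  If $A$ is $(\Delta,\calE,\vect C)$-codiagnosable, then
  $\val(G(\sigma))$ is bounded on the $\Delta$-scenarios. If $A$ is
  $(\Delta,\calE,P_k)$-codiagnosable, then
  $\val(G^\flat(\sigma))\leq k-1$ for every $\Delta$-scenario.
\end{proposition}
\begin{proof}
  Let $\sigma$ be a $\Delta$-scenario. For any choice of the runs
  $\gamma_i$, Lemma~\ref{lem-dual} gives a labelled walk to a point
  $\top$. We extend it along the target row to the last column. Its weak
  edges have distinct labels. For $P_k$ there are only $k-1$ possible
  labels, which proves the second claim.

  For the first claim, use the runs of Lemma~\ref{lem-tame}. Replace each
  maximal sequence of order edges by a shortest one between the same
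  points. Such a sequence starts with sign $\leq$, and it ends with sign
  $<$ iff $\varphi$ has decreased. So its last vertex is unchanged. A
  shortest sequence has no two non-consecutive vertices in the same
  column, as these could be joined directly. Its columns are therefore
  monotone.

  Labels do not decrease, so the link edges with labels in a given zone
  are consecutive among the link edges. For each interval zone, of site
  $i$, take the part of the walk from the first to the last of these
  edges. Put it in mode $(i,\rightarrow)$ if the zone is forward, and in
  mode $(i,\leftarrow)$ otherwise, using two mode changes. We get a path
  of $G(\sigma)$, and we bound its cost.

  A singleton zone labels at most one weak edge, so there are at most
  $2N$ switch edges. By~\eqref{eq-slot}, the paid edges of level $l$ give
  distinct tick dates in $[l-1,l+2]$, so there are at most $3N$ of them.
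  Levels are monotone between consecutive link edges, so it is enough to
  check (C3) between link edges. There it holds with the bound $N+2$, by
  Lemma~\ref{lem-tame} and~\eqref{eq-slot}. Thus
  $\val(G(\sigma))\leq3N+2$. \qed
\end{proof}

\subsection{From Bounded Values to Clocks}
Let $K\in\setN$, $k=K+1$, $W=K+3$ and $H=W^2$. In a run, the
\emph{universal clock} $U_K$ chooses, for each $0\leq s\leq K$, numbers
\[
\frac sk<\cdots<\beta_s(1)<\beta_s(0)<\alpha_s(0)<\alpha_s(1)<\cdots
<\frac{s+1}{k}.
\]
During $(m,m+1]$ it ticks at the dates $m+s/k$ for $1\leq s\leq k$, and
at the dates
\[
m+\alpha_s(r)\quad\text{and}\quad m+\beta_s(r)
\qquad\text{for } 0\leq s\leq K \text{ and } Hm\leq r<H(m+W).
\]
We call the symbols $s/k$, $\alpha_s(r)$ and $\beta_s(r)$ \emph{names}.
Those just listed are \emph{present in slot $m$}.

$U_K$ is a TA. Its location stores $m \bmod W$ and the number of ticks
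since date $m$. It has one clock reset at the integers, one reset at
every tick, and one for each name $\alpha_s(r)$ or $\beta_s(r)$ with $r$
taken modulo $HW$. A name that was present in the previous slot ticks
when its clock equals $1$. A new name ticks strictly after the previous
tick, and strictly before the next tick whose date is already determined.
The latter condition is a strict invariant. Every finite run extends to a
divergent one, and there are $k(1+2W^3)$ ticks per time unit. The
sequence of slots and names of the ticks is the same in all runs.

\begin{proposition}\label{prop-suf}
  If $\val(G(\sigma))\leq K$ for all $\Delta$-scenarios, then $A$ is
  $(\Delta,\calE,U_K)$-codiagnosable. If $\val(G^\flat(\sigma))\leq K$
  for all $\Delta$-scenarios, then $A$ is
  $(\Delta,\calE,P_{K+1})$-codiagnosable.
\end{proposition}
\begin{proof}
  Suppose $(\varrho_0,\dots,\varrho_n)$ is confusing for $U_K$. Keeping
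  only the ticks at integer dates in the common observations gives a
  $\Delta$-scenario $\sigma$. The common observation of site $i$ comes
  from two runs of $U_K$, one on side $0$ and one on side $i$. We extend
  them to divergent runs, and write $\nu^{i,j}$ for the value of the name
  $\nu$ on side $j$.

  Take a link of site $i$, with end $a$ on side $j$ and end $b$ on the
  other side $j'$, and a name $\nu$ present in its slot. The same ticks
  precede the link on both sides. Therefore
  \begin{equation}\label{eq-link}
    \varphi(a)<\nu^{i,j}\quad\Longrightarrow\quad
    \varphi(b)\leq\nu^{i,j'} .
  \end{equation}

  Take a path of cost at most $K$ from the source to the target of
  $G(\sigma)$. We first give names to its non-flat link edges. Consider a
  maximal switch-free subpath in mode $(i,\rightarrow)$, preceded by $s$
  switch edges. Let $m_1,m_2,\dots$ be the slots of its link edges, and
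  let $M_l=\max(m_1,\dots,m_l)$. Let $q_l$ be the number of indices
  $l'\leq l$ such that $M_{l'}=M_l$ and edge $l'$ is paid. By (C3)
  and~\eqref{eq-slot},
  \[
  M_l-(K+2)\leq m_l\leq M_l .
  \]
  The edges counted by $q_l$ thus lie on at most $K+5$ levels, and (C2)
  gives $q_l\leq K(K+5)<H$. Give edge $l$ the name $\alpha_s(HM_l+q_l)$.
  In mode $(i,\leftarrow)$, use $M_l=\min(m_1,\dots,m_l)$ instead. Then
  $M_l\leq m_l\leq M_l+K+2$ and again $q_l<H$, and we give edge $l$ the
  name $\beta_s(H(M_l+W)-1-q_l)$. In both cases the name is present in
  slot $m_l$. Along the subpath the names never decrease, and they
  increase strictly at weak edges.

  Next we attach a number $\theta$ to each position of the path. Let $s$
  be the number of switch edges taken so far. If the mode is flat, or if
  no link edge has been taken since the last switch edge, let
  $\theta=s/k$. Otherwise let $\theta$ be the value of the name of the
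  last link edge, on the side where that edge arrived. In all cases
  $s/k\leq\theta<(s+1)/k\leq1$. We show by induction that
  \[
  \varphi(a)\prec\theta\quad\text{when the path is at }(a,\prec,\mu).
  \]
  This holds at the source. Order edges preserve it, and mode changes
  only increase $\theta$. Consider a link edge from $a$ to $b$.
  \begin{itemize}
  \item If it is flat and free, then $\varphi(a)<s/k$, so $s\geq1$.
    Apply~\eqref{eq-link} to the name $s/k$.
  \item If it is flat and weak, it is a switch edge. Apply~\eqref{eq-link}
    to the name $(s+1)/k$.
  \item Otherwise it has a name $\nu$ and leaves from some side $j$.
    By~\eqref{eq-link} it is enough to show $\varphi(a)<\nu^{i,j}$. This
    is clear if $a=\bot$, or if it is the first link edge of its subpath.
    The case $a=\top$ is excluded by $\varphi(a)\leq\theta<1$. In the
    remaining case the previous link edge arrived on side $j$, because
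    order edges keep the owner. So
    $\varphi(a)\prec\theta\leq\nu^{i,j}$, and the last inequality is
    strict when $\prec$ is $\leq$.
  \end{itemize}
  At the target we get $1=\varphi(\top)\leq\theta<1$, a contradiction.

  A path of $G^\flat(\sigma)$ uses only the names $s/k$, which are the
  ticks of $P_{K+1}$. So the same argument proves the second claim. \qed
\end{proof}

Propositions~\ref{prop-nec} and~\ref{prop-suf} give the characterization.

\begin{theorem}\label{thm-nsc}
  $A$ is $(\Delta,\calE,\vect C)$-codiagnosable for some digital clocks
  $\vect C$ iff $\val(G(\sigma))$ is bounded on the $\Delta$-scenarios.
  It is $(\Delta,\calE,P_k)$-codiagnosable iff $\val(G^\flat(\sigma))<k$
  for all $\Delta$-scenarios.
\end{theorem}

\begin{remark}
  The proof of Proposition~\ref{prop-nec} bounds $\val(G^\flat(\sigma))$
  as soon as each $C_i$ has a divergent run with finitely many tick
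  phases. This covers clocks that can follow a rational nominal period,
  with or without skew or drift. If such clocks work, so does some $P_k$.
\end{remark}

\section{The Boundedness Problem for Strips}\label{sec-bound}

Fix a strip automaton with state set $Q$ and $w=|V|$ rows. In this
section we prove the following theorem.

\begin{theorem}\label{thm-bound}
  If $\val$ is bounded on the accepted strips, then it is bounded by
  $2^{O(w^4(w^2+\log|Q|))}$. Boundedness can be decided in space
  polynomial in $w+\log|Q|$, provided that transitions and initial and
  final states can be recognized in such space.
\end{theorem}

A \emph{word} is a non-empty sequence of consecutive transitions of the
automaton. We identify it with its strip. Its \emph{border} consists of
its first and last columns.

\subsection{Types}
A \emph{diagram} is a preorder on $V\times\{0,1\}$, and we call its pairs
\emph{arrows}. To form the product $RS$ of two diagrams, glue column $1$
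of $R$ to column $0$ of $S$, and restrict reachability to the two outer
columns. This product is associative.

Let $R_{ab}\subseteq V\times V$ be the part of $R$ that goes from column
$a$ to column $b$. We always have $(RS)_{00}\supseteq R_{00}$ and
$(RS)_{11}\supseteq S_{11}$. \emph{If both inclusions are equalities},
then
\begin{equation}\label{eq-cross}
  (RS)_{01}=R_{01}(R_{11}\cup S_{00})^*S_{01},\qquad
  (RS)_{10}=S_{10}(R_{11}\cup S_{00})^*R_{10}.
\end{equation}
Indeed, take a path from the left column to the right column. The part up
to its last visit to the left column can be replaced by one arrow of
$R_{00}$. The part from its next visit to the right column can be
replaced by one arrow of $S_{11}$. Transitivity absorbs these two arrows.
The other direction is symmetric.

A \emph{type} is a tuple $x=(p,q,\kappa,F,R,S)$ with $p,q\in Q$,
$\kappa\in\{0,1\}$ and diagrams $F,R,S$. We require that $F$ and $R$
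relate only rows of the same kind, that $R\subseteq S$, and that
$F\subseteq R$ if $\kappa=0$. The product is
\[
(p,q,\kappa,F,R,S)\,(q,q',\kappa',F',R',S')
=(p,q',\max(\kappa,\kappa'),FF',RR',SS'),
\]
and it is $0$ if the states do not match. The types, $0$ and a new
identity $1$ form a monoid $M$, with $|M|\leq 2+2|Q|^2\,2^{12w^2}$.

The \emph{frame} of $x$ is $(p,q,\kappa,F)$. A word also has a frame: its
first and last states, whether it has a marked tile, and reachability by
free edges on its border. The \emph{type of a transition} has the frame
of that transition, with $R$ the switch-free reachability in its tile and
$S$ the reachability in its tile. We write $x\sqsubseteq y$ if $x$ and
$y$ have the same frame and the diagrams $R,S$ of $x$ are included in
those of $y$. This order is compatible with products.

We now define a type $z(x)\sqsubseteq x$, which keeps the arrows that can
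be chained many times at a bounded cost. If $\kappa=0$, replace both $R$
and $S$ by $F$. If $\kappa=1$, replace both by $R^\circ$. Here $R^\circ$
is $R$ without its forward-kind arrows from column $1$ to column $0$ and
without its backward-kind arrows from column $0$ to column $1$. It is
again a preorder.

\begin{lemma}\label{lem-alg}
  \begin{enumerate}
  \item If $x$, $y$ and $xy$ are $\mathcal J$-equivalent types, then
    $z(xy)=z(x)z(y)$.
  \item All ranks in $M$ are at most $\Lambda=31w^4$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. The three types have the same $\kappa$, and the case $\kappa=0$ is
  immediate. Assume $\kappa=1$, and let $R$ and $T$ be the fifth
  components of $x$ and $y$. By Fact~\ref{fact-green}, $x\in xyM$ and
  $y\in Mxy$. Hence $(RT)_{00}=R_{00}$ and $(RT)_{11}=T_{11}$. The three
  kinds can be treated separately. On forward rows, $R^\circ T^\circ$ has
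  an empty $10$-part, its $00$-part is $R_{00}$, and its $11$-part is
  $T_{11}$. By~\eqref{eq-cross} it has the same $01$-part as $RT$. So it
  equals $(RT)^\circ$. Backward rows are symmetric, and on flat rows
  nothing is removed.

  2. Take a chain of idempotent types. The states are constant along it,
  and $\kappa$ changes at most once. Consider one of the three diagram
  components. Its $00$- and $11$-parts grow as we go down the chain. So
  the chain splits into at most $2w^2+1$ segments on which they are
  constant.

  On one segment, let $C$ be the reflexive and transitive closure of the
  union of these two parts. For diagrams $T\leq R$ of the segment,
  possibly equal, \eqref{eq-cross} gives
  \[
  T_{01}=R_{01}CT_{01}=T_{01}CR_{01}.
  \]
  So the Boolean matrices $R_{01}C$ form a non-increasing sequence of
  idempotents. If $T_{01}C=R_{01}C$, then
  $T_{01}=R_{01}CR_{01}=R_{01}$. By Theorem~\ref{thm-jecker}, the
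  $01$-part changes at most $(w^2+w)/2$ times on the segment. The same
  holds for the $10$-part.

  Each diagram component thus takes at most
  $(2w^2+1)(w^2+w+1)\leq9w^4$ values. With $\kappa$ and the elements $0$
  and $1$, a chain has at most $27w^4+4$ elements. \qed
\end{proof}

For an idempotent type $e$, let $e^\sharp=e\,z(e)\,e$. Clearly
$e^\sharp\sqsubseteq e$. By Lemma~\ref{lem-alg}, $z(e)$ is idempotent.
Hence
\[
e^\sharp=e\,z(e)^3e\ \sqsubseteq\ e\,z(e)\,e\,z(e)\,e\ \sqsubseteq\
e\,z(e)\,e^3=e^\sharp .
\]
So $e^\sharp$ is an idempotent, and $e^\sharp\leq e$.

Let $\calT_1$ be the set of non-zero products of types of transitions.
Let $\calT_{d+1}$ be the set of non-zero products of elements of
$\calT_d$ and of types $e^\sharp$ with $e\in\calT_d$ idempotent. Products
here have at least one factor.

\subsection{Words of Large Value}
A word is a \emph{$K$-witness} for $x=(p,q,\kappa,F,R,S)$ if it has the
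frame of $x$ and the following holds. Whenever a path of cost at most $K$
joins two border vertices, these form an arrow of $S$, and an arrow of
$R$ if the path is switch-free.

\begin{lemma}\label{lem-wit}
  Every $x\in\calT_d$ has a $K$-witness for every $K$.
\end{lemma}
\begin{proof}
  A transition is a witness for its type. If $u$ and $v$ are
  $K$-witnesses for $x$ and $y$, and $xy\neq0$, then $uv$ is one for
  $xy$: cut a path at its visits to the borders of $u$ and $v$.

  Let $u$ be a $K$-witness for an idempotent $e$. Then so is $v=u^{K+1}$.
  We claim that $v^{2K+3}$ is a $K$-witness for $e^\sharp$. It has the
  right frame. Take a path of cost at most $K$ between border vertices,
  and cut it at the borders of the copies of $v$. There are $2K+1$ inner
  copies.

  If $\kappa=0$, all edges have the same level and the path has at most
  $2K$ non-free edges. So it uses only free edges in some inner copy. If
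  $\kappa=1$, it uses no switch edge in some inner copy. The two borders
  of that copy are more than $K$ levels apart, so by (C3) no piece
  crosses it against the direction of its kind. In both cases the pieces
  in that copy are arrows of $z(e)$. So the ends of the path are related
  as required in $e^az(e)e^b=e^\sharp$, for some $a,b\geq1$. \qed
\end{proof}

\subsection{Paths of Small Cost}
A word \emph{$K$-realizes} $x=(p,q,\kappa,F,R,S)$ if it has the frame of
$x$, each arrow of $S$ is given by a path of cost at most $K$, and each
arrow of $R$ by a switch-free such path. It then $K$-realizes every
$y\sqsubseteq x$.

\begin{lemma}\label{lem-real}
  Let $u=u_1\cdots u_N$ be a word, where $u_j$ $K$-realizes $x_j$.
  \begin{enumerate}
  \item The word $u$ $(N+1)wK$-realizes $x_1\cdots x_N$.
  \item If the $x_j$ have the same $\kappa$, then $u$ $4wK$-realizes
    $z(x_1)\cdots z(x_N)$.
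  \end{enumerate}
\end{lemma}
\begin{proof}
  An arrow of a product comes from a simple path in the glued diagrams.
  This path has fewer than $(N+1)w$ arrows. Replacing each of them by a
  path of cost at most $K$ proves~1.

  For~2 with $\kappa=0$, free paths on a single level have cost $0$. With
  $\kappa=1$, make the same replacement using switch-free paths. Each
  $u_j$ supplies at most $2w$ arrows. As each $u_j$ has a marked tile,
  the edges of one level lie in at most two of the $u_j$. So (C2) holds
  with $4wK$. In the forward kind no arrow goes to the left. A subpath
  can therefore lose at most $K$ levels in the arrow where it starts, at
  most $K$ in the arrow where it ends, and none in between. The backward
  kind is symmetric. \qed
\end{proof}

The next lemma is the main step. Its bound does not depend on $N$. Let
$c=48w^3|M|$.

\begin{lemma}\label{lem-key}
  Let $u=u_1\cdots u_N$ be a word, where $u_j$ $K$-realizes a type
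  $x_j\in\calT_d$ of rank at least $d$. Let $x=x_1\cdots x_N$. If every
  $x'\in\calT_{d+1}$ with $x'\sqsubseteq x$ has rank at most $d$, then
  $u$ $cK$-realizes $x$.
\end{lemma}
\begin{proof}
  Let $\pi_j=x_1\cdots x_j$ and $\pi_0=1$. We cut the sequence
  $x_1,\dots,x_N$ into blocks, starting at $j=0$. Let $j'$ be the last
  index with $\pi_{j'}=\pi_j$. If $j'>j$, the terms
  $x_{j+1},\dots,x_{j'}$ form a block, called a \emph{loop}. If $j'<N$,
  the term $x_{j'+1}$ forms a block, and we go on from $j'+1$. The values
  $\pi_j$ at which we start are distinct, so there are at most $2|M|$
  blocks.

  By Lemma~\ref{lem-real}(1), it is enough to show that the product of
  each block is $16w^2K$-realized by the corresponding factor of $u$.
  This is clear for blocks of at most two terms. Consider a longer loop,
  with product $y=agb$, where $a$ and $b$ are its first and last terms.
  Choose $m\geq2$ such that $e=y^m$ is idempotent.

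  Let $\pi'=x_{j'+1}\cdots x_N$. From $\pi_jy=\pi_j$ we get
  $x=\pi_je\pi'$, so $e\neq0$ and $e\in\calT_d$. The type
  $\pi_je^\sharp\pi'\sqsubseteq x$ is in $\calT_{d+1}$. By assumption its
  rank is at most $d$, and hence $\rk(e^\sharp)\leq d$.

  Repeat the terms of the loop periodically, and let $y'$ be any
  non-empty product of consecutive terms. Then $e^\sharp\leJ e\leJ y'$
  and $\rk(y')\geq d$. Lemma~\ref{lem-rank} gives $y'\eqJ e^\sharp$. This
  has three consequences. First, $e^\sharp=e$ by Fact~\ref{fact-green}.
  Second, $a\in eM$ and $b\in Me$ by the same fact, so $ea=a$, $be=b$ and
  $ey=y$. Third, $z$ is multiplicative on all these products by
  Lemma~\ref{lem-alg}. Therefore
  \[
  y=e^\sharp y=e\,z(y)^m\,y\ \sqsubseteq\ e\,z(y)\,y^m
  =e\,z(a)z(g)z(b)\,e\ \sqsubseteq\ a\,z(g)\,b .
  \]
  Moreover $z(g)=z(x_{j+2})\cdots z(x_{j'-1})$, and these terms have the
  same $\kappa$. By Lemma~\ref{lem-real}(2), $z(g)$ is $4wK$-realized. By
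  Lemma~\ref{lem-real}(1), $a\,z(g)\,b$ is $16w^2K$-realized, and so is
  $y$. \qed
\end{proof}

Let $K_1=2w$ and $K_{d+1}=3wcK_d$.

\begin{lemma}\label{lem-all}
  Every word $K_{\Lambda+1}$-realizes a type of $\calT_{\Lambda+1}$.
\end{lemma}
\begin{proof}
  Call a word \emph{$d$-good} if it $K_d$-realizes a type of $\calT_d$,
  and \emph{$d$-deep} if this type can be chosen of rank at least $d$. We
  show by induction on $d$ that every word can be written
  $u_1\cdots u_Nu'$, where $N\geq0$, each $u_j$ is $d$-deep, and $u'$ is
  empty or $d$-good. The lemma follows, since no word is
  $(\Lambda+1)$-deep.

  For $d=1$, take the $u_j$ to be single transitions. Now take a
  factorization for $d$, with types $x_j$. As long as some prefix
  $u_1\cdots u_j$ is $(d+1)$-deep, remove it and renumber the remaining
  factors. We must show that what is left is empty or $(d+1)$-good.

  We prove by induction on $j$ that $u_1\cdots u_j$ $cK_d$-realizes
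  $x_1\cdots x_j$. This is clear for $j=1$. If it holds for $j-1$, then
  $u_1\cdots u_j$ $K_{d+1}$-realizes $x_1\cdots x_j$ by
  Lemma~\ref{lem-real}(1). This prefix is not $(d+1)$-deep, so every type
  of $\calT_{d+1}$ below $x_1\cdots x_j$ for $\sqsubseteq$ has rank at
  most $d$. Lemma~\ref{lem-key} then gives the claim for $j$. One more
  use of Lemma~\ref{lem-real}(1) appends $u'$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-bound}]
  Call a type $(p,q,\kappa,F,R,S)$ \emph{bad} if $p$ is initial, $q$ is
  final, and $S$ has no arrow from the source in column $0$ to the target
  in column $1$. If $\calT_{\Lambda+1}$ contains a bad type, then
  Lemma~\ref{lem-wit} gives, for every $K$, an accepted strip of value
  greater than $K$. Otherwise, by Lemma~\ref{lem-all}, every accepted
  strip has value at most
  \[
  K_{\Lambda+1}=2w\,(144w^4|M|)^{\Lambda}=2^{O(w^4(w^2+\log|Q|))}.
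  \]

  The elements of $\calT_d$ can be generated by a nondeterministic
  procedure that keeps a running product. For $d=1$, each factor is the
  type of a guessed transition. For $d>1$, each factor is the result $e$
  of a recursive call for $d-1$, or $e^\sharp$ if $e$ is idempotent. The
  recursion depth is $\Lambda+1$, and a type takes $O(w^2+\log|Q|)$ bits.
  So a bad type can be found in nondeterministic polynomial space, and
  Savitch's Theorem applies. \qed
\end{proof}

\section{Algorithms for Codiagnosability Problems}\label{sec-algo}

\subsection{Digital Clocks and Periods
(Problems~\ref{prob-clock} and~\ref{prob-period})}

\begin{theorem}\label{thm-main}
  Problems~\ref{prob-clock} and~\ref{prob-period}, and their bounded
  versions, are PSPACE-complete. They are already PSPACE-hard for one
  site. Moreover, there is a polynomial $p$ such that, with $K=2^{p(s)}$,
  every positive instance of size $s$ is solved by the clock $U_K$ for
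  Problem~\ref{prob-clock}, and by $P_{K+1}$ for
  Problem~\ref{prob-period}. When the delay is not given, $\Delta=K+2$ is
  enough.
\end{theorem}
\begin{proof}
  For the bounded versions, membership in PSPACE and the bound on $K$
  follow from Theorem~\ref{thm-nsc}, Lemma~\ref{lem-reg},
  Theorem~\ref{thm-bound} and Proposition~\ref{prop-suf}.

  Now consider Problem~\ref{prob-clock} with $\Delta$ unknown. For a
  $0$-scenario $\sigma$, let $\delta(\sigma)$ be the number of $\unt_1$
  moves after the first $f$. In $A_0$, the time from that $f$ to the end
  lies between $\delta(\sigma)-1$ and $\delta(\sigma)+1$.

  Add a flat row $*$ to $G(\sigma)$. Each tile gets an edge from $(*,0)$
  to $(*,1)$, which is a switch edge if the tile is marked and is free
  otherwise. The tile of the first $f$ gets a free edge from the source
  row to $*$, and the last tile gets a free edge from $*$ to the target
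  row, both in column $1$. The new strips are still accepted by a strip
  automaton as in Lemma~\ref{lem-reg}, and their values are
  \[
  \min\bigl(\val(G(\sigma)),\ \delta(\sigma)\bigr).
  \]
  We claim that the instance is positive iff these values are bounded.

  Assume $A$ is $(\Delta,\calE,\vect C)$-codiagnosable. A $0$-scenario
  with $\delta(\sigma)>\Delta$ is a $\Delta$-scenario, so the values are
  bounded by Proposition~\ref{prop-nec}. Conversely, assume they are at
  most $K$. A $(K+2)$-scenario has $\delta(\sigma)>K$, and hence
  $\val(G(\sigma))\leq K$. By Proposition~\ref{prop-suf}, $A$ is
  $(K+2,\calE,U_K)$-codiagnosable. Theorem~\ref{thm-bound} now gives the
  upper bounds. For Problem~\ref{prob-period}, use $G^\flat$ and
  $P_{K+1}$.

  For hardness we reduce from the reachability of a location $\ell$ in a
  TA without invariants, which is PSPACE-hard~\cite{AD}. Label all
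  transitions by $\tau$, add an $f$-loop on $\ell$, and take one site. If
  $\ell$ is not reachable, there is no faulty run. If it is reachable,
  there is a $\Delta$-faulty run for every $\Delta$. With any clock, this
  run has the same observations as the run that waits in the initial
  location until the same end date. \qed
\end{proof}

\begin{corollary}
  The least delay achievable with digital clocks, and the least delay
  achievable with periodic clocks, can be computed in polynomial space.
\end{corollary}
\begin{proof}
  Use binary search on $\Delta\leq K+2$ with the bounded versions. \qed
\end{proof}

\subsection{Tolerance on Time-Stamps (Problem~\ref{prob-robust})}

\begin{theorem}\label{thm-robust}
  Problem~\ref{prob-robust} is PSPACE-complete. For a positive instance,
  $1/\varepsilon$ and $\Delta$ can be chosen at most exponential in the
  size of the input.
\end{theorem}
\begin{proof}
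  Hardness follows from the reduction above. For the upper bound, the
  region construction gives a finite automaton that accepts the sequences
  of transitions of the finite runs of $A$. Make all the constraints of
  $A$ non-strict, and let $\widehat A$ be the product of the result with
  this finite automaton. For each accepted sequence, the tuples of dates
  allowed by $A$ form a non-empty convex polyhedron, and those allowed by
  $\widehat A$ form its closure. We show that $A$ is a positive instance
  iff $\widehat A$ is a positive instance of Problem~\ref{prob-period}.

  Assume $\widehat A$ is $(\Delta,\calE,P_k)$-codiagnosable, and let
  $\varepsilon=1/(3k)$. Let $g$ be the continuous map that equals $j/k$
  on each interval $[j/k-\varepsilon,j/k+\varepsilon]$ and is affine in
  between. It is non-decreasing, $g(0)=0$ and $g(t+1)=g(t)+1$. So it maps
  runs of $A$ to runs of $\widehat A$, and $\Delta$-faulty runs to
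  $\Delta$-faulty runs. If $|t-t'|\leq\varepsilon$, no multiple of $1/k$
  lies strictly between $g(t)$ and $g(t')$. By Lemma~\ref{lem-merge}, $g$
  would map an $\varepsilon$-close tuple as in Problem~\ref{prob-robust}
  to a confusing tuple of $\widehat A$. So there is no such tuple.

  Conversely, assume that for all $k$ and $\Delta$, $\widehat A$ has a
  confusing tuple for $P_k$ and the delay $\Delta+1$. This tuple is
  $1/k$-close. Approximating its runs by runs of $A$ gives a $2/k$-close
  tuple in which $\varrho_0$ is $\Delta$-faulty and the other runs are
  non-faulty. So $A$ is a negative instance.

  Finally, $\widehat A$ has the same clocks and constants as $A$. Its
  locations have polynomial size and its transitions can be recognized in
  polynomial space. The number of rows does not depend on the locations.
  So Lemma~\ref{lem-reg} and the proof of Theorem~\ref{thm-main} apply to
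  $\widehat A$, with the same bounds in terms of the size of $A$ and
  $\calE$. \qed
\end{proof}

For a positive instance, the sites can use clocks with jitter. Let $J_k$
be the digital clock whose $r$-th tick may occur anywhere in
$[(r-1)/k,r/k]$. A confusing tuple for $J_k$ is $2/k$-close, so $J_k$
works whenever $2/k\leq\varepsilon$.

\section{Synthesis of Codiagnosers}\label{sec-synth}

Theorem~\ref{thm-main} provides the clocks, and the diagnosers are then
built as for a given clock~\cite{ACT}. The observations of the non-faulty
runs at site $i$ form a regular language. It is recognized by the region
graph of the product of $C_i$ with $A$ without its $f$-transitions, after
hiding the actions outside $\Sigma_i\cup\{\tick\}$. By the proof of
Lemma~\ref{lem-conf}, a deterministic automaton for the complement is a
suitable $D_i$. For $P_k$ or $J_k$ with $k$ exponential, the region graph
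has exponential size. This gives:

\begin{corollary}
  For every positive instance of
  Problems~\ref{prob-clock}--\ref{prob-robust}, one can compute digital
  clocks and a codiagnoser made of deterministic finite automata. For
  Problems~\ref{prob-period} and~\ref{prob-robust} this takes doubly
  exponential time.
\end{corollary}

We finish by showing that an exponential frequency can be necessary for
periodic clocks, and that Problems~\ref{prob-clock} and~\ref{prob-period}
are different.

\begin{proposition}
  Consider a single site.
  \begin{enumerate}
  \item For each odd $N\geq3$ there is a TA $B_N$ of size $O(\log N)$
    which is diagnosable with $P_k$ iff $k>N$.
  \item There is a TA $B_\infty$ which is diagnosable with no $P_k$, but
    is diagnosable with a digital clock that ticks once per time unit.
  \end{enumerate}
\end{proposition}
\begin{proof}
  $B_N$ emits one $a$ in each interval $[2j,2j+1]$, $0\leq j<N$. It then
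  emits $b$ at date $2N$ and idles forever. Both events are observable.
  It starts by choosing silently between two branches.
  \begin{itemize}
  \item In the first branch, the $a$'s have dates $2j+x_j$, where $x_0=0$
    and $x_j=x_{j-1}$ for even $j>0$. A fault occurs at date $2N$, just
    before $b$.
  \item In the second branch, they have dates $2j+y_j$, where
    $y_j=y_{j-1}$ for odd $j$, and $y_{N-1}=1$. There is no fault.
  \end{itemize}
  Three clocks and a fixed number of locations are enough, and $2N$ is
  the only large constant. $B_\infty$ is the same automaton, except that
  it may stop after any odd number $N$ of $a$'s. For $\Delta\geq1$, both
  runs of a confusing pair contain $b$. So they come from different
  branches and have the same $N$. Call $x_j$ for even $j$, and $y_j$ for
  odd $j$, the \emph{tied} value of index $j$.

  With $P_k$, a confusing pair satisfies $|x_j-y_j|\leq1/k$. By induction
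  $\max(x_j,y_j)\leq(j+1)/k$, so $N\geq k$. Conversely, let $N\geq k$.
  Set the tied value of index $j$ to $\min(j/k,1)$ and the other value to
  $\min((j+1)/k,1)$. By Lemma~\ref{lem-merge} this gives a confusing pair
  for every $\Delta$. This proves~1 and the first half of~2.

  Now take the clock that ticks at dates $m+\alpha(m)$, $m\in\setN$, for
  any sequence $0<\alpha(0)<\alpha(1)<\cdots<1$. It is a TA: it ticks
  once in each open unit interval, with more than one time unit between
  two ticks. Suppose a confusing pair uses $\alpha$ in the first branch
  and $\alpha'$ in the second. We show by induction that
  $x_j\leq\alpha(2j)$ and $y_j\leq\alpha'(2j)$. The tied value of index
  $j$ is $0$ or equals its predecessor, so it is strictly below its
  bound. This $a$ therefore precedes the tick of the interval $(2j,2j+1)$
  in the common observation, which bounds the other value. Hence
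  $y_{N-1}<1$, a contradiction. \qed
\end{proof}

The clock used for $B_\infty$ relies on converging phases, and so does
$U_K$. Such clocks are needed to settle Problem~\ref{prob-clock} in full,
but they cannot be built. For an implementation, the relevant questions
are Problems~\ref{prob-period} and~\ref{prob-robust}.

\section{Conclusion \& Future Work}

Table~\ref{tab-summary} lists our results, in bold, next to the known
ones for exact dates. All of them hold for one site and for an arbitrary
number of sites.

Two questions remain. We have not shown how to decide whether some
positive \emph{drift} of the clock rate can be tolerated. With drift, the
error on a date is no longer bounded. We also do not know whether the
diagnosers must have doubly exponential size when the clock can be chosen
freely.

\begin{table}[ht]
  \centering
  \begin{tabular}{||l|c|c||}\hline\hline
    Access to time & Codiagnosability & Diagnosers \\ \hline\hline
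    Exact dates & PSPACE-C.~\cite{Tripakis,Cassez} & Turing machines \\ \hline
    Some digital clocks & \textbf{PSPACE-C.} & \textbf{finite, with $U_K$} \\ \hline
    Some period & \textbf{PSPACE-C.} & \textbf{finite, with $P_k$} \\ \hline
    Some tolerance & \textbf{PSPACE-C.} & \textbf{finite, with $J_k$} \\ \hline\hline
  \end{tabular}
  \medskip
  \caption{Complexity of codiagnosability for TA ($K$ and $k$ are at most exponential)}
  \label{tab-summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{AKY} P.~A. Abdulla, P.~Krcal, W.~Yi. Sampled semantics of timed
  automata. \emph{Logical Methods in Computer Science} 6(3), 2010.

\bibitem{ACT} K.~Altisen, F.~Cassez, S.~Tripakis. Monitoring and
  fault-diagnosis with digital clocks. In \emph{ACSD}, 2006.

\bibitem{AD} R.~Alur, D.~Dill. A theory of timed automata.
  \emph{Theoretical Computer Science} 126, 1994.

\bibitem{BFR} P.~Barcel\'o, D.~Figueira, M.~Romero. Boundedness of
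  conjunctive regular path queries. In \emph{ICALP}, 2019.
  arXiv:1904.00850.

\bibitem{BCD} P.~Bouyer, F.~Chevalier, D.~D'Souza. Fault diagnosis using
  timed automata. In \emph{FoSSaCS}, 2005.

\bibitem{Cassez} F.~Cassez. The complexity of codiagnosability for
  discrete event and timed systems. In \emph{ATVA}, 2010.
  arXiv:1004.2550.

\bibitem{CHR} F.~Cassez, T.~A. Henzinger, J.-F. Raskin. A comparison of
  control problems for timed and hybrid systems. In \emph{HSCC}, 2002.

\bibitem{CLP} L.~Clemente, S.~Lasota, R.~Pi\'orkowski. Timed games and
  deterministic separability. In \emph{ICALP}, 2020. arXiv:2004.12868.

\bibitem{Colcombet} T.~Colcombet. Regular cost functions, part~I: logic
  and algebra over words. \emph{Logical Methods in Computer Science}
  9(3), 2013.

\bibitem{Debouk} R.~Debouk, S.~Lafortune, D.~Teneketzis. Coordinated
  decentralized protocols for failure diagnosis of discrete event
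  systems. \emph{Discrete Event Dynamic Systems} 10, 2000.

\bibitem{GMT} H.~Gimbert, C.~Mascle, P.~Totzke. Optimal sequential flows.
  arXiv:2511.13806, 2025.

\bibitem{Hashiguchi} K.~Hashiguchi. Limitedness theorem on finite
  automata with distance functions. \emph{Journal of Computer and System
  Sciences} 24, 1982.

\bibitem{Jecker} I.~Jecker. A Ramsey theorem for finite monoids. In
  \emph{STACS}, 2021. arXiv:2101.05895.

\bibitem{Kirsten} D.~Kirsten. Distance desert automata and the star
  height problem. \emph{RAIRO Theoretical Informatics and Applications}
  39, 2005.

\bibitem{Leung} H.~Leung. Limitedness theorem on finite automata with
  distance functions: an algebraic proof. \emph{Theoretical Computer
  Science} 81, 1991.

\bibitem{Pin} J.-\'E. Pin. \emph{Varieties of Formal Languages}. Plenum,
  1986.

\bibitem{Puri} A.~Puri. Dynamical properties of timed automata.
  \emph{Discrete Event Dynamic Systems} 10, 2000.

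\bibitem{Qiu} W.~Qiu, R.~Kumar. Decentralized failure diagnosis of
  discrete event systems. \emph{IEEE Transactions on Systems, Man, and
  Cybernetics, Part~A} 36, 2006.

\bibitem{Sampath} M.~Sampath, R.~Sengupta, S.~Lafortune,
  K.~Sinnamohideen, D.~Teneketzis. Diagnosability of discrete-event
  systems. \emph{IEEE Transactions on Automatic Control} 40, 1995.

\bibitem{Simon} I.~Simon. On semigroups of matrices over the tropical
  semiring. \emph{RAIRO Theoretical Informatics and Applications} 28,
  1994.

\bibitem{Tripakis} S.~Tripakis. Fault diagnosis for timed automata. In
  \emph{FTRTFT}, 2002.

\end{thebibliography}

\end{document}
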